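\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf Down to what time scale are the fluctuations\\
of a black hole thermodynamic?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
The mean square thermodynamic fluctuations of a Schwarzschild black
hole have been estimated to exceed the quantum ones by a factor $N$,
the horizon area in Planck units. I calculate this ratio as a function
of the time resolution $\tau$, at leading order in Newton's constant
and with all partial waves of photons and gravitons. For the mass
inside a diffuse boundary it is of order $NT\tau/\hbar$ for every
$\tau$, with explicit coefficients at short and long times. For the
mass inside a sharp sphere the thermodynamic fluctuations dominate down
to a time of order $\sqrt{l_PR_g}$, and no further. The earlier estimate
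is the special case $\tau\sim\hbar/T$, and the thermodynamic description
holds far beyond it.
\end{abstract}

\bigskip

A black hole in equilibrium with radiation emits and absorbs quanta at
random, and so its mass fluctuates. Part of this fluctuation is thermal
and is fixed by the entropy. The rest is quantum. The textbook condition
for neglecting the quantum part is \cite{land}
\begin{equation}\label{LL}
T\tau\gg1,
\end{equation}
where $T=1/\beta$ is the temperature and $\tau$ is the time scale of the
fluctuation (I set $\hbar=c=k_B=1$ and $G=l_P^2$). A Schwarzschild black
hole of radius $R_g=2GM$ has $T=1/4\pi R_g$ and rings down in a time of
order $R_g$ \cite{hod}, so it seems to fail this test. Ropotenko
\cite{rop} argued that nevertheless
\begin{equation}\label{old}
\langle(\Delta M)^2\rangle_{th}\sim N\langle(\Delta M)^2\rangle_{q},
\qquad N=4\pi R_g^2/l_P^2 .
\end{equation}
His quantum fluctuation is the dimensional estimate
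$\Delta R_g\sim l_P^2/R_g$. It involves neither an operator nor a time
resolution, and so cannot say where (\ref{old}) ceases to hold.

Several related quantities have been calculated. Wu and Ford \cite{wu}
studied the fluctuations of the Hawking flux far from the hole and the
resulting random walk of the mass. Exact local variances of the flux are
known in two dimensions \cite{nav}. Hu and Roura \cite{hu} showed that in
four dimensions the flux fluctuations near and far from the horizon are
not simply related, and that they diverge on the horizon itself. In flat
space, vacuum fluctuations of the energy in a region scale with its
boundary area \cite{bru}. Parikh and Pereira \cite{par}, and Freivogel,
Speranza and Verlinde \cite{fre}, computed fluctuations of the area and
position of the horizon at linear order in the graviton field, an order
at which the mass does not fluctuate. To my knowledge the quantum part of
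the variance of the mass has not been calculated. In this note I find its
dependence on $\tau$, derive (\ref{old}) as a special case, and obtain
the conditions that replace (\ref{LL}).

Take the thermodynamic fluctuations first. The black hole has entropy
$S=N/4$ and heat capacity $-2S$. Enclose it in a box of fixed total
energy, with radiation of heat capacity $C_r$. The probability of a given
mass is proportional to the exponential of the total entropy, whose
second derivative in $M$ is $-\beta^2(1/C_r-1/2S)$. The equilibrium is
therefore stable for $C_r<2S$, and we have the standard result
\cite{haw,pav}
\begin{equation}\label{th}
\langle(\Delta M)^2\rangle_{th}=\frac{\gamma NT^2}{2}
=\frac{\gamma}{8\pi l_P^2},\qquad \gamma=\frac{C_r}{2S-C_r}.
\end{equation}
I keep $\gamma$ fixed; the value used in \cite{rop} corresponds to
$\gamma\sim1$. Since $C_r\sim L^3T^3$, the size of the box is
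$L\sim R_gN^{1/3}$.

The quantum fluctuations require an operator for the mass. Put
\begin{equation}
f=1-R_g/r,\qquad dx=dr/f,\qquad b=r/\sqrt f ,
\end{equation}
and denote $\partial_x$ by a prime. The photon ($s=1$) and the graviton
($s=2$) have two parities each, and so give four families of
gauge-invariant partial waves with $l\ge s$. After Chandrasekhar's
transformation of the even gravitational waves \cite{cha}, each real,
canonically normalized amplitude obeys
\begin{equation}\label{RW}
\ddot\psi=\psi''-V\psi,\qquad
V=\frac{\lambda-(s^2-1)R_g/r}{b^2},\qquad\lambda=l(l+1).
\end{equation}
Its energy density is $\frac12(\dot\psi^2+\psi'^2+V\psi^2)$. Let
$M(t,x)$ be the total energy minus the energy of these waves outside $x$.
Then
\begin{equation}\label{bal}
\dot M(t,x)=\sum\dot\psi\,\psi' ,
\end{equation}
where the sum runs over all partial waves. For photons, (\ref{bal}) is
the spherical average of the $tr$ Einstein equation at first order in
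$G$. Gravitons have no unique local energy, so for them it is a
definition. It gives the correct fluxes at infinity and at the horizon
\cite{mp}.

A measurement has finite resolution. I average $M(t,x)$ over time with
the weight $e^{-t^2/2\tau^2}/\sqrt{2\pi}\,\tau$, and over $x$ with a
weight $w(x)\ge0$ of unit integral. The boundary will be called
\emph{diffuse} if $w$ is smooth and has compact support, and \emph{sharp}
if $w=\delta(x-x_0)$. In both cases $w$ is fixed in units of $R_g$. The
corresponding outward flux and its spectrum are
\begin{equation}
J=-\sum\int w\,\dot\psi\,\psi'\,dx,\qquad
P(\omega)=\int e^{i\omega t}\langle J(t)J(0)\rangle\,dt\ \ge0 .
\end{equation}

The variance of an observable is the integral of its spectrum.
Thermodynamics identifies it with $T$ times the static susceptibility. By
the fluctuation-dissipation theorem \cite{land}, the latter is the same
integral with the extra weight $(2T/\omega)\tanh(\omega/2T)$. The
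difference between the two is the \emph{quantum variance} of Fr\'erot and
Roscilde \cite{fr}, and I adopt it as the measure of quantum
fluctuations. For the averaged mass, (\ref{bal}) gives
\begin{equation}\label{Q}
\langle(\Delta M)^2\rangle_q=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,
\frac{q(\omega)}{\omega^2}\,P(\omega)\,e^{-\omega^2\tau^2},\qquad
q=1-\frac{2T}{\omega}\tanh\frac{\omega}{2T}.
\end{equation}
The weight $q$ is even and increases with $|\omega|$. It behaves as
$\omega^2/12T^2$ near zero and tends to $1$ at infinity.

Because $q/\omega^2$ is analytic for $|{\rm Im}\,\omega|<\pi T$,
(\ref{Q}) involves the flux correlator only over times of order
$\tau+\beta$. For $\tau\ll L$ the wall of the box is not felt in such a
time. I therefore evaluate $P$ for free fields in the Hartle--Hawking
state \cite{hh} on the fixed Schwarzschild background. This is the
leading order in $G$, and every statement about (\ref{Q}) below refers
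to it. The limit $\tau\to\infty$ then stands for $\beta\ll\tau\ll L$.

Consider long times. For $\omega>0$ let $u_{1\omega}$ and $u_{2\omega}$
solve $u''=(V-\omega^2)u$ and describe waves of unit amplitude incident
from the horizon and from infinity. Let $\Gamma(\omega)$ be their common
transmission probability, and put $u_{i,-\omega}=\bar u_{i\omega}$. Then
\begin{equation}\label{W}
\langle\psi(t,x)\psi(0,\tilde x)\rangle=\sum_{i=1,2}
\int_{-\infty}^\infty d\omega\,\nu(\omega)e^{-i\omega t}
u_{i\omega}(x)\bar u_{i\omega}(\tilde x),
\end{equation}
where $\nu(\omega)=[4\pi\omega(1-e^{-\beta\omega})]^{-1}$. Wick's theorem
gives, with $\omega_2=\omega-\omega_1$,
\begin{equation}\label{P}
P(\omega)=\pi\sum\int_{-\infty}^\infty d\omega_1\,
\nu(\omega_1)\nu(\omega_2)\sum_{i,j}|m_{ij}|^2,
\end{equation}
\begin{equation}
m_{ij}=\int w\,\bigl(\omega_1u_{i\omega_1}u'_{j\omega_2}
+\omega_2u'_{i\omega_1}u_{j\omega_2}\bigr)\,dx .
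\end{equation}
At the end of the note I prove that (\ref{P}) converges and is continuous
near $\omega=0$.

At $\omega=0$ the bracket in $m_{ij}$ is $\omega_1$ times the Wronskian
of $u_{i\omega_1}$ and $\bar u_{j\omega_1}$. This is independent of $x$,
so $w$ drops out. Evaluating the Wronskians at $x\to\infty$, we find
\begin{equation}
|m_{11}|^2=|m_{22}|^2=4\omega_1^4\Gamma^2,\qquad
|m_{12}|^2=|m_{21}|^2=4\omega_1^4\Gamma(1-\Gamma),
\end{equation}
with sum $8\omega_1^4\Gamma$. For the Planck function
$n=(e^{\beta\omega}-1)^{-1}$ we have
$\nu(\omega)\nu(-\omega)=n(1+n)/16\pi^2\omega^2$ and
$\partial n/\partial T=\beta^2\omega n(1+n)$. Hence
\begin{equation}\label{K}
P(0)=2T^2K,\qquad
K=\sum\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\Gamma(\omega)
\frac{\partial n}{\partial T}.
\end{equation}
The number $K$ is the thermal conductance between the hole and the bath.
Equation (\ref{K}) is the Nyquist relation for a heat current, familiar
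in mesoscopic physics \cite{ave}, and the method is that of scattering
theories of noise \cite{but}. It shows that the dependence of the flux
noise on the radius, stressed in \cite{hu}, disappears at zero frequency.

We shall see that $\int P\,e^{-\sigma\omega}d\omega$ is finite for
$0<\sigma<\beta$. Frequencies outside any neighbourhood of zero thus
contribute to (\ref{Q}) an amount exponentially small in $\tau^2$. By
continuity we may then replace $qP/\omega^2$ by $P(0)/12T^2$, and obtain
\begin{equation}\label{long}
\langle(\Delta M)^2\rangle_q\simeq\frac{K}{12\sqrt\pi\,\tau},
\qquad\tau\to\infty ,
\end{equation}
for both kinds of boundary. Here and below $\simeq$ means that the ratio
of the two sides tends to one. The law (\ref{long}) does not depend on
how the graviton energy is localized. Indeed, adding to $M$ a local term
quadratic in $\psi$ and its derivatives changes $m_{ij}$ by a multiple of
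$\omega_1+\omega_2$, which leaves $P(0)$ as it is.

Short times are best treated in imaginary time $t=-i\sigma$. For each
family, form the field $\Phi=\sum_{lm}\psi_{lm}Y_{lm}/b$. By (\ref{RW}),
\begin{equation}\label{opt}
\ddot\Phi=\nabla^2\Phi+
\Bigl[\frac{b''}{b}+\frac{(s^2-1)R_g}{rb^2}\Bigr]\Phi ,
\end{equation}
where $\nabla^2$ is the Laplacian of the optical metric
$dx^2+b^2d\Omega^2$. In imaginary time, (\ref{W}) is a Green function of
the corresponding partial wave. The waves with $l<s$ are absent, but near
the support of $w$ we may supply them with any local Green functions.
Being finite in number, they change the correlators below only at
relative order $\sigma^2$.

The correlator of $\Phi$ is then a fundamental solution of an elliptic
operator with smooth coefficients. It is smooth at separated points, so
the correlators of $J$ are finite for $0<\sigma<\beta$. By Hadamard's
construction \cite{hor}, its leading singularity and those of its
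derivatives are given by
\begin{equation}
D=\frac{1}{4\pi^2X},\qquad X=\sigma^2+(x-\tilde x)^2+z^2,
\end{equation}
where $z$ is the optical distance along the sphere. The integrals below
are dominated by separations of order $\sigma$. As $\sigma\to0$ we may
therefore freeze all coefficients, keep only the terms with the most
derivatives of $\Phi$, and work in the flat vacuum.

For a sharp boundary, each family contributes $-\oint\dot\Phi\Phi'd^2z$
to $J$, the sphere having optical area $4\pi b^2$. The mixed contraction
$\partial_\sigma\partial_xD$ vanishes at $x=\tilde x$. The other one
gives
\begin{equation}
\int d^2z\,(\partial_\sigma^2D)(\partial_x\partial_{\tilde x}D)
=\frac{1}{16\pi^3}\int_{\sigma^2}^\infty
\Bigl(\frac{16\sigma^2}{X^5}-\frac{4}{X^4}\Bigr)dX
=\frac{1}{6\pi^3\sigma^6}.
\end{equation}
Multiplying by the area and by the four families, we get
\begin{equation}\label{Es}
\int\frac{d\omega}{2\pi}\,P(\omega)e^{-\sigma\omega}
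\simeq\frac{8b^2}{3\pi^2\sigma^6},\qquad\sigma\to0 .
\end{equation}

For a diffuse boundary the same leading term integrates to zero, because
in flat space the flux integrated with a constant weight is the conserved
momentum. We therefore use $\dot J$, whose spectrum is $\omega^2P$.
Equation (\ref{RW}) and an integration by parts give exactly
\begin{equation}
\dot J=\frac12\sum\int\bigl[w'(\dot\psi^2+\psi'^2)-(wV)'\psi^2\bigr]dx .
\end{equation}
Up to terms with fewer derivatives, the share of one family is the
integral over the optical volume of
\begin{equation}
\tfrac12w'(\dot\Phi^2+\Phi'^2)
-\tfrac12\bigl(w'-2wb'/b\bigr)(\nabla_\perp\Phi)^2 .
\end{equation}
In the flat vacuum this creates pairs with momenta $\pm{\bf k}$. Their
amplitude follows from the replacements $\dot\Phi^2\to-k^2$,
$\Phi'^2\to k_x^2$ and $(\nabla_\perp\Phi)^2\to k_\perp^2$. It equals
$-\alpha k_\perp^2$, where $\alpha=w'-wb'/b$. Since the angular mean of
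$k_\perp^4$ is $8k^4/15$, the correlator per unit volume is
\begin{equation}
2\int\frac{d^3k}{(2\pi)^3}\frac{\alpha^2k_\perp^4}{(2k)^2}\,e^{-2k\sigma}
=\frac{\alpha^2}{10\pi^2\sigma^5}.
\end{equation}
The volume element is $4\pi b^2dx$, so the four families give
\begin{equation}\label{Ed}
\int\frac{d\omega}{2\pi}\,\omega^2P(\omega)e^{-\sigma\omega}
\simeq\frac{8I}{5\pi\sigma^5},\qquad I=\int(bw'-b'w)^2dx .
\end{equation}
Here $I>0$, since a function of compact support cannot be a nonzero
multiple of $b$.

To return to real time I use Karamata's theorem \cite{fel}: if $\mu$ is a
positive measure on $[0,\infty)$ and
$\int e^{-\sigma\omega}d\mu\simeq A\sigma^{-p}$ as $\sigma\to0$, with $p$
a positive integer, then $\mu([0,\omega])\simeq A\omega^p/p!$ as
$\omega\to\infty$. The frequencies $\omega<T$ contribute bounded amounts
to (\ref{Es}), (\ref{Ed}) and (\ref{Q}) as $\sigma,\tau\to0$, and can be
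dropped. In the rest of (\ref{Q}) we may set $q=1$, since the integral
diverges at high frequencies as $\tau\to0$.

An integration by parts now shows that $P/2\pi$ may be replaced by the
mean density that the theorem supplies. This is $b^2\omega^5/45\pi^2$ for
a sharp boundary and $I\omega^2/15\pi$ for a diffuse one. Thus, as
$\tau\to0$,
\begin{align}
\langle(\Delta M)^2\rangle_q&\simeq\frac{b^2}{90\pi^2\tau^4}
&&\text{(sharp)},\label{sharp}\\
\langle(\Delta M)^2\rangle_q&\simeq\frac{I}{30\sqrt\pi\,\tau}
&&\text{(diffuse)}.\label{diff}
\end{align}

The two kinds of fluctuation can now be set side by side. Newton's
constant does not enter (\ref{Q}). So by dimensions
$F=T/[2\tau\langle(\Delta M)^2\rangle_q]$ depends only on $T\tau$ and on
the shape of $w$. It is finite, positive and continuous for
$0<\tau<\infty$. With (\ref{th}) we arrive at the main result,
\begin{equation}\label{main}
\frac{\langle(\Delta M)^2\rangle_{th}}{\langle(\Delta M)^2\rangle_{q}}
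=\gamma\,N\,T\tau\,F(T\tau),
\end{equation}
where for a diffuse boundary, by (\ref{diff}) and (\ref{long}),
\begin{equation}\label{F}
F(0)=\frac{15\sqrt\pi\,T}{I},\qquad F(\infty)=\frac{6\sqrt\pi\,T}{K}.
\end{equation}
Both limits are finite and nonzero. Hence \emph{for a diffuse boundary
$F$ lies between two positive constants, independent of $N$, for all
$\tau$}. To first order $\Delta S=\beta\Delta M$ and
$\Delta\beta=8\pi G\Delta M$, so (\ref{main}) holds for the entropy and
the inverse temperature too. At $\tau\sim\beta$ it reduces to
(\ref{old}). At any other resolution, the condition for the thermodynamic
fluctuations to dominate is not (\ref{LL}) but
\begin{equation}\label{new}
NT\tau\gg1 .
\end{equation}

For a sharp boundary $F(\infty)$ is unchanged, but at short times
(\ref{sharp}) gives
\begin{equation}\label{star}
\frac{\langle(\Delta M)^2\rangle_{th}}{\langle(\Delta M)^2\rangle_{q}}
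\simeq\Bigl(\frac{\tau}{\tau_*}\Bigr)^4,\qquad
\tau_*=\Bigl(\frac{4}{45\pi\gamma}\Bigr)^{1/4}\sqrt{l_P\,b}\, .
\end{equation}
Since $\tau_*/R_g\sim N^{-1/4}$, the short-time law does apply at
$\tau_*$ for a large black hole. Since (\ref{Q}) decreases strictly with
$\tau$, there is no other crossing. Hence \emph{for a sharp boundary the
thermodynamic fluctuations dominate if and only if $\tau\gg\tau_*$}. The
best place for the boundary is the photon sphere $r=3R_g/2$, where $b$
takes its least value $3\sqrt3R_g/2$. For one solar mass and $\gamma=1$,
photons and gravitons give $\tau_*\approx5\times10^{-25}$~s, whereas
$\beta\approx10^{-4}$~s. The same geometric mean of $l_P$ and $R_g$
occurs, as a length, in Marolf's estimate of the width of the horizon
\cite{mar}.

The ratio (\ref{main}) really does decide the question. As $q$ is
increasing, the frequencies $|\omega|>\epsilon T$ contribute to the full
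variance of the averaged mass at most
\begin{equation}
\frac{\langle(\Delta M)^2\rangle_q}{q(\epsilon T)}
\approx\frac{12}{\epsilon^2}\,\langle(\Delta M)^2\rangle_q
\qquad(\epsilon\ll1).
\end{equation}
When the ratio is large, we can take $\epsilon$ small and still keep this
far below (\ref{th}). The remaining fluctuations satisfy (\ref{LL}) and
are described by thermodynamics. When the ratio is small, the full
variance, which is at least (\ref{Q}), far exceeds the thermodynamic
prediction.

The factor $N$ has a simple origin. A mass excess $\Delta M$ makes the
hole and the bath differ in temperature by $\Delta M(1/C_r-1/2S)$, and
the resulting heat current is $K$ times this difference. The excess
therefore decays in the time
\begin{equation}
\tau_{rel}=\frac{\gamma N}{2K}\sim NR_g ,
\end{equation}
and at long times the ratio (\ref{main}) equals
$12\sqrt\pi\,T^2\tau\,\tau_{rel}$. So $N$ measures the relaxation time of
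the mass in units of $\beta$. The ringdown time, which raised the doubt,
belongs to the multipoles $l\ge2$, and these carry no mass at linear
order.

One step is still owed, the continuity of (\ref{P}) near $\omega=0$. Set
$R_g=1$. I claim that on any bounded interval of $x$ the modes satisfy
\begin{equation}\label{bound}
|u|+|u'|\le A\,|\omega|\,(1+\lambda+\omega^2)\times
\begin{cases}1,&\lambda<\lambda_0\omega^2,\\
e^{-a\sqrt\lambda},&\lambda\ge\lambda_0\omega^2,\end{cases}
\end{equation}
with positive constants $A,a,\lambda_0$ independent of $l$ and $\omega$.
It is enough to take $\omega>0$.

Two properties of $V$ are needed. First,
$\lambda/2b^2\le V\le\lambda/b^2$, because $\lambda\ge6$ for $s=2$.
Second, $V$ has a single maximum. Indeed, with $\zeta=1/r$, the
derivative $dV/d\zeta$ is $\zeta$ times a polynomial of degree at most
two, which is positive at $\zeta=0$ and negative at $\zeta=1$.

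Consider the Sonin function $H=|u'|^2+(\omega^2-V)|u|^2$. It obeys
$H'=-V'|u|^2$, so it decreases up to the maximum of $V$ and increases
beyond it. Its limits at $x\to\pm\infty$ are $2\omega^2\Gamma$ and
$2\omega^2(2-\Gamma)$, in one order or the other. Therefore
$H\le4\omega^2$ everywhere.

Put $y=|u|$. It never vanishes, since the current
$j={\rm Im}\,\bar uu'=\pm\omega\Gamma$ is nonzero, and it satisfies
\begin{equation}\label{conv}
y''=(V-\omega^2)y+j^2/y^3\ge(V-\omega^2)y .
\end{equation}
Where $V\le\omega^2$, the bound on $H$ gives $|y'|\le|u'|\le2\omega$. The
set where $V>\omega^2$ is a single interval, if not empty. On it $y'$
increases by (\ref{conv}), and at its ends $|y'|\le2\omega$. Consequently
\begin{equation}\label{lip}
|y'|\le2\omega\quad\text{for all }x,\qquad
\int_{V>\omega^2}(V-\omega^2)\,y\,dx\le4\omega .
\end{equation}

Enlarge the given interval by $2$ on each side, call the result
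$\mathcal I$, and put $\lambda_0=4\max_{\mathcal I}b^2$. Suppose first
that $\lambda\ge\lambda_0\omega^2$. Then
$V-\omega^2\ge\lambda/\lambda_0$ on $\mathcal I$. The second inequality
in (\ref{lip}) bounds the mean of $y$ over $\mathcal I$ by a constant
times $\omega$, and the first extends this bound to $y$ itself. Moreover
$y''\ge(\lambda/\lambda_0)y$ on $\mathcal I$. Comparison with a
hyperbolic cosine therefore improves the bound by the factor
$1/\cosh\sqrt{\lambda/\lambda_0}$ at all points at least $1$ away from
the ends.

Suppose instead that $\lambda<\lambda_0\omega^2$, so that
$\omega^2>2/\lambda_0$. At a fixed point $x_1$ with $b^2=2\lambda_0$ we
have $V\le\omega^2/2$, and $H\le4\omega^2$ gives $y(x_1)\le\sqrt8$. By
(\ref{lip}), $y\le\sqrt8+2\omega|x-x_1|$, which on $\mathcal I$ is again
at most a constant times $\omega$. In both cases $|u'|$ at a point is
bounded by a constant times the maximum of $|u|+|u''|$ within unit
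distance, and $u''=(V-\omega^2)u$. This proves (\ref{bound}).

For $|\omega|\le T$ the product
$\omega_1^2\nu(\omega_1)\,\omega_2^2\nu(\omega_2)$ is at most a constant
times $(1+\omega_1^2)e^{-\beta|\omega_1|}$. By (\ref{bound}), the
integrand of (\ref{P}) is then bounded, uniformly in $\omega$, by
$e^{-\beta|\omega_1|}$ times a polynomial in $\lambda$ and $|\omega_1|$.
There is a further factor $e^{-2a\sqrt\lambda}$ when
$\lambda\ge\lambda_0\omega_1^2$. This majorant is summable over the
partial waves and integrable in $\omega_1$. The modes depend continuously
on the frequency away from zero, so dominated convergence gives the
continuity of $P$ and completes the derivation.

To summarize, the ratio of thermodynamic to quantum mean square
fluctuations of a black hole is of order $NT\tau$ at every resolution if
the boundary is diffuse. If the boundary is sharp, the ratio falls to one
at $\tau_*\sim\sqrt{l_PR_g}$. The estimate of \cite{rop} is the single
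point $\tau\sim\beta$ of these laws. Two limitations should be kept in
mind. The short-time coefficients, unlike the long-time one, depend on
the definition chosen for the graviton energy. Also, I have not estimated
graviton interactions. They must matter by the Planck time, which is
where (\ref{new}) still gives a ratio of order $N^{1/2}$, and for a
diffuse boundary they may matter sooner. Within the leading order, the
fluctuations of a black hole remain thermodynamic on time scales far
shorter than the time light takes to cross it.

\end{document}
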